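\documentclass{siamart220329}
\usepackage{amsfonts}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Unlabeled Sensing in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In unlabeled sensing a signal $x\in\RR^n$ has to be found from the entries of $Ax$, listed in an unknown order. It is known that $2n$ generic measurements determine every signal, but the decoders known to achieve this take superpolynomial time. We prove that, for every $\eps>0$, a suitable choice of $(2+\eps)n$ measurements allows every signal to be recovered in polynomial time, with arbitrary noise amplified by at most a polynomial factor. For generic matrices we recover every signal in polynomial time from exactly $2n$ measurements, with exponential noise amplification. Finally, with $O(n)$ measurements we reduce the amplification to $O(n^{1+\eps})$, even if most measurements are missing and some are spurious, and we show that no matrix with polynomially many rows attains an exponent below $1$.
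\end{abstract}

\section{Introduction}

\subsection{Unlabeled Sensing}

Fix a matrix $A\in\RR^{m\times n}$ of rank $n$. The problem of \emph{unlabeled sensing}, introduced by Unnikrishnan, Haghighatshoar and Vetterli \cite{UHV}, is to find $x\in\RR^n$ from
\begin{equation}\label{eq:model}
y=\Pi Ax+w,
\end{equation}
where neither the permutation matrix $\Pi$ nor the noise $w$ is known. They proved that if $A$ is generic, $m\ge 2n$ and $w=0$, then $y$ determines $x$, whatever $x$ may be; see \cite{Dok,Tsa} for extensions to other linear maps. The count $2n$ is sharp. Indeed, if $V$ is the column space of $A$ and $\Pi$ is the cyclic shift, then $\dim(V\cap\Pi V)\ge 2n-m$, while $\Pi$ fixes only the constant vectors. So for $n\ge2$ uniqueness fails for generic $A$ when $m=2n-1$, and for every $A$ when $m\le 2n-2$.

This theorem offers no efficient way to find $x$. For arbitrary $A$ the problem is NP-hard \cite{PWC}, and the approximation scheme of \cite{HSS} takes time $m^{O(n)}$. Efficient estimators that tolerate noise assume that few entries are displaced \cite{SBD}, or that many signals share one permutation \cite{ZSL}.

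\subsection{Motivation}

Two lines of work address a single, fully shuffled vector. The algebraic one uses that the power sums of $Ax$ do not depend on $\Pi$ \cite{SCS}. For generic $A$ the first $n$ power sums leave at most $n!$ candidates \cite{TPC}, and Liang, Lu, Tsakiris and Zhi \cite{LLTZ} proved that one more power sum singles out a generic $x$. Their purpose, pursued further in \cite{LLTZ2}, is an algorithm that scales with $n$. However, no polynomial-time solver for these equations is known. The second line is lattice reduction \cite{AHSS,HSS}. It recovers in polynomial time, from $n+1$ noiseless Gaussian measurements, a signal that is fixed independently of $A$. It thus gives no guarantee for all signals at once, and it relies on data of very high precision.

We ask whether the theorem of \cite{UHV} has an efficient and stable counterpart. A \emph{decoder} for $A$ is a map $y\mapsto\hat x$. We say that it has \emph{gain} $\kappa$ if
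\[
\|A(\hat x-x)\|\le\kappa\,\|w\|\qquad\text{for all $x$, $\Pi$ and $w$ in \eqref{eq:model}},
\]
where $\|\cdot\|$ is the Euclidean norm. Such a decoder is not told the noise level, and it is exact when $w=0$. Running time counts arithmetic operations, square roots and comparisons of real numbers.

\subsection{Contributions}

Our main theorem shows that polynomial time and polynomial gain are attainable together, at every oversampling factor above the limit $2$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and $m\ge(2+\eps)n$, with $m$ sufficiently large in terms of $\eps$. A random construction yields, with probability $1-e^{-\Omega(\eps m)}$, a matrix $A\in\RR^{m\times n}$ with orthonormal columns and a decoder for $A$ with
\[
\text{running time }\ m^{O(\eps^{-1}\log(2/\eps))}\qquad\text{and}\qquad\text{gain }\ m^{O(\eps^{-2}\log(2/\eps))}.
\]
\end{theorem}

The column space of $A$ is cut out mostly by short linear equations, as in Gallager's low-density parity-check codes \cite{Gal}. For each equation we search for the tuples of observed values that satisfy it. A signal has $n$ degrees of freedom, and so it can produce false solutions for only about $n$ equations. There are about $m-n>n$ equations, and the unspoiled ones cover almost all coordinates.

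At the limit $m=2n$ itself, and for the generic matrices considered in \cite{UHV,LLTZ}, we still obtain polynomial time, at the price of a larger gain.

\begin{theorem}\label{thm:generic}
There is a deterministic algorithm, with inputs $A$, $y$ and an integer $t\ge m$, that runs in time $t^{O(1)}$ and has the following property. If $m\ge2n$ and $A$ has independent standard Gaussian entries, then with probability at least $1-2^{-t}$ the algorithm is a decoder for $A$ of gain $2^{O(t^6)}$.
\end{theorem}

Thus $t=m$ suffices for all but an exponentially small fraction of matrices, and almost every matrix is covered by some $t$. The lattice we use is of the Lagarias--Odlyzko type \cite{LO}, as in \cite{AHSS,HSS}. Those works need the permutation to be essentially the only short vector, which fails for special signals. We show instead that every short vector, applied to $y$, gives approximately a multiple of $Ax$.

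Our last result determines the best exponent of the gain. It also allows the unknown subsampling considered in \cite{UHV}, as well as outliers. We write $[m]=\{1,\dots,m\}$.

\begin{theorem}\label{thm:optimal}
{\rm (i)} Let $0<\rho,\eps\le1$. There is $C=C(\rho,\eps)$ such that for large $n$ a random construction yields, with probability $1-e^{-\Omega(n)}$, a matrix $A$ of rank $n$ with $m\le Cn$ rows and an algorithm as follows. Its input is a list, in any order, of the numbers $(Ax)_p+w_p$ for $p$ in an unknown set $I\subseteq[m]$ with $|I|\ge\rho m$, and of at most $n$ further arbitrary numbers. It performs $O(n^{2+\eps}\log n)$ operations, solves one linear program, and returns $\hat x$ with
\[
\|A(\hat x-x)\|\le Cn^{1+\eps}\|w\|.
\]
Moreover, $\|A(\hat x-x)\|\le C\|w\|$ whenever $\|w\|\le\|Ax\|/(Cn^{1+\eps})$.

{\rm (ii)} There is an absolute constant $c>0$ such that, for $m\ge2$, every decoder for every $m\times n$ matrix of rank $n$ has gain at least $cn/\log^2m$.
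\end{theorem}

In part (i) the index of a measurement is encoded in ratios of its copies. This idea was used by Con, Shpilka and Tamo \cite{CST} for linear codes against insertions and deletions, a setting in which efficient codes of rate close to $1/2$ are also known \cite{CJL}. Those decoders depend on the order of the symbols, which is lost here. The last step of our algorithm is $\ell_1$ decoding \cite{CT}, and part (ii) rests on the small metric entropy of monotone functions, which goes back to \cite{BS}.

Theorems \ref{thm:main} and \ref{thm:optimal}(i) concern matrices that we design. We do not obtain polynomial gain in polynomial time for Gaussian matrices or for $m=2n$, and our constructions are not explicit.

\section{The Subspace Family $\cZ$}\label{sec:Z}

In Sections \ref{sec:Z}--\ref{sec:lattice} we work with the column space $V$ of $A$ and with $v=Ax$, so that $y=\Pi v+w$ and a decoder returns $\hat v\in V$. A decoder for $V$ gives one of the same gain for any subspace of $V$, by orthogonal projection. We write $z^\uparrow$ for the nondecreasing rearrangement of $z\in\RR^m$, and recall that $\|z^\uparrow-z'^\uparrow\|\le\|z-z'\|$. The following standard facts will be used throughout.
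\begin{itemize}
\item[(F1)] A real Gaussian variable with standard deviation $\sigma$ and any mean lies in $[-r,r]$ with probability at most $r/\sigma$.
\item[(F2)] For $0<r\le1$, the unit ball and the unit sphere of $\RR^d$ have $r$-nets of at most $(3/r)^d$ points. Comparing volumes in a spherical shell shows that the sphere also has one of at most $2d(3/r)^{d-1}$ points.
\item[(F3)] A $p\times q$ standard Gaussian matrix has operator norm greater than $\sqrt p+\sqrt q+r$ with probability at most $e^{-r^2/2}$ \cite[Theorem II.13]{DS}.
\end{itemize}

For a partition $P$ of $[m]$, let $F_P\subseteq\RR^m$ be the space of vectors that are constant on each part. Let $\cZ$ be the family of all subspaces of dimension at most $m/2$ that have one of the forms $F_P$, $F_P^\perp$ or $\ker(\mathrm{Id}+\Pi)$. Then $|\cZ|\le3m^m$. Every $\ker(\mathrm{Id}+\Pi)$ belongs to $\cZ$, since its dimension is the number of even cycles of $\Pi$.

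For $0<\mu\le1$ we call $V$ \emph{$\mu$-transverse} if $\dist(v,Z)\ge\mu\|v\|$ for all $v\in V$ and $Z\in\cZ$. In that case we set
\begin{equation}\label{eq:tau}
\tau=\mu/(12m^{3/2}).
\end{equation}
A \emph{line finder of tolerance $\eta$}, where $0<\eta\le\tau/2$, is an algorithm that takes a unit vector $y$ and returns a unit vector $u$, such that $\dist(u,\RR v)\le\tau/3$ whenever $y=\Pi v+w$ with $v\in V$ and $\|w\|\le\eta$. This section reduces decoding to line finding:

\begin{proposition}\label{prp:reduction}
If $V$ is $\mu$-transverse, then a line finder of tolerance $\eta$ yields a decoder of gain $4/\eta$, at the cost of $m^{O(1)}$ further operations.
\end{proposition}

In the next two lemmas, $V$ is $\mu$-transverse, $y=\Pi v+w$ with $v\in V$, $\|y\|=1$ and $\|w\|\le\tau$, and $u$ satisfies $\|u-v\|\le\tau$. Note that $\|v\|\ge1/2$. We first settle the sign.

\begin{lemma}\label{lem:sign}
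We have $\|u^\uparrow-y^\uparrow\|\le2\tau<\|(-u)^\uparrow-y^\uparrow\|$.
\end{lemma}
\begin{proof}
The first inequality is the triangle inequality. If the second fails, then $\|(-v)^\uparrow-v^\uparrow\|\le4\tau$, so $\|v+\Pi'v\|\le4\tau$ for some permutation matrix $\Pi'$. The matrix $\mathrm{Id}+\Pi'$ is normal. Its nonzero eigenvalues are of the form $1+\omega$, with $\omega\ne-1$ a root of unity of order at most $m$, so they have modulus at least $2\sin(\pi/2m)\ge2/m$. Hence $\dist(v,\ker(\mathrm{Id}+\Pi'))\le2m\tau<\mu\|v\|$, contrary to transversality.
\end{proof}

Nearly equal entries cannot be matched individually, but their sums can. Sort the entries of $u$, cut the list at every gap greater than $4\tau$, and let $P$ be the resulting partition of $[m]$. Let $\pi$ be the orthogonal projection onto $F_P$, and let $y'$ be the rearrangement of $y$ whose entries are ordered like those of $u$.

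\begin{lemma}\label{lem:sums}
If $\hat v$ minimizes $\|\pi(z-y')\|$ over $z\in V$, then $\|\hat v-v\|\le\|w\|/\mu$.
\end{lemma}
\begin{proof}
Entries of $u$ in the same part differ by at most $4m\tau$. So $\dist(v,F_P)\le5m^{3/2}\tau<\mu\|v\|$, and $F_P\notin\cZ$. This forces $\dim F_P>m/2$ and $F_P^\perp\in\cZ$, whence $\|\pi(z)\|\ge\mu\|z\|$ for all $z\in V$.

Each entry of $\Pi^{-1}y$ is within $2\tau$ of the corresponding entry of $u$. Entries in different parts are therefore ordered in the same way in both vectors. It follows that $y'$ and $\Pi^{-1}y$ have the same multiset of entries on each part, so $\pi(y')=\pi(v)+\pi(\Pi^{-1}w)$. Thus $\pi(\hat v-v)$ is the orthogonal projection of $\pi(\Pi^{-1}w)$ onto $\pi(V)$, and has norm at most $\|w\|$.
\end{proof}

\begin{proof}(Proposition \ref{prp:reduction})
If $y=0$, return $0$; the error is $\|w\|$. Otherwise rescale so that $\|y\|=1$. Run the line finder, choose the sign of $u$ that minimizes $\|u^\uparrow-y^\uparrow\|$, and compute $\hat v$ as in Lemma \ref{lem:sums}. Return $\hat v$ if $\|\hat v\|\le2$, and return $0$ if $\|\hat v\|>2$ or if any step is undefined.

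Suppose that $\|w\|\le\eta$. Then one of $\pm u$ is within $\sqrt2\,\tau/3$ of $v/\|v\|$, and hence within $\tau$ of $v$. By Lemma \ref{lem:sign} this is the sign we choose. Lemma \ref{lem:sums} gives $\|\hat v-v\|\le\|w\|/\mu\le4\|w\|/\eta$, and in particular $\|\hat v\|\le2$. If instead $\|w\|>\eta$, the error is at most $2+\|v\|\le3+\|w\|\le4\|w\|/\eta$.
\end{proof}

\section{The Lists $L_c$}\label{sec:lists}

Throughout this section $m$ is sufficiently large in terms of $\eps$. Put
\[
g=\lfloor\eps m/60\rfloor,\qquad \ell=\lceil m/g\rceil,\qquad k=\lceil\ell(2\log(e\ell)+1)\rceil,\qquad r=\lceil m/2\rceil+5g.
\]
Then $60\le\ell=O(1/\eps)$ and $r\le m$. For $T=(i_1,\dots,i_k)\in[m]^k$ and $z\in\RR^m$ we write $z_T=(z_{i_1},\dots,z_{i_k})$; note that $\|z_T\|\le\sqrt k\,\|z\|$.

Choose independently a $3g\times m$ standard Gaussian matrix $G$ and, for each \emph{check} $c\in[r]$, a uniformly random tuple $S_c\in[m]^k$ and a standard Gaussian vector $h_c\in\RR^k$. Define
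\[
V=\{v\in\RR^m:\ Gv=0,\ \ h_c\cdot v_{S_c}=0\ \text{ for all }c\in[r]\}.
\]
We have $\dim V\ge m/2-9g\ge m/(2+\eps)$. With $\tau$ as in \eqref{eq:tau}, set
\[
\alpha=m^{-4},\qquad \mu=m^{-2\ell},\qquad \theta=\tau m^{-14},\qquad \delta=(\theta m^{-k-8})^{\ell}.
\]
Our goal is the following statement.

\begin{proposition}\label{prp:lists}
With probability at least $1-2e^{-g}$, the space $V$ is $\mu$-transverse and has a line finder of tolerance $\delta/(2m)$ and running time $m^{k+O(1)}$.
\end{proposition}

The matrix $G$ serves only to exclude nearly sparse vectors, which we treat separately as in \cite{RV}.

\begin{lemma}\label{lem:abc}
With probability at least $1-e^{-g}-2e^{-m}$, the following hold.
\begin{itemize}
\item[\rm(a)] $|h_c\cdot z_T|\le m\|z\|/2$ for all $c$, $T$ and $z$.
\item[\rm(b)] For any $g$ checks and any $g$ coordinates, one of these coordinates occurs in the tuple $S_c$ of one of these checks.
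\item[\rm(c)] Every $z\in\ker G$ has more than $2g$ entries of modulus at least $\alpha\|z\|$.
\end{itemize}
\end{lemma}
\begin{proof}
By (F3), $G$ and all the $h_c$ have norm at most $K=4\sqrt m$, except with probability $(m+1)e^{-2m}\le e^{-m}$. This gives (a). Statement (b) fails with probability at most $(e\ell)^{2g}(1-1/\ell)^{kg}\le e^{-g}$.

For (c), let $\sigma=m^{-2}$. Suppose that $\|G\|\le K$ and that $\|Gz\|\le\sigma$ for a unit vector $z$ supported on $2g$ coordinates. Then $\|Gf\|\le2\sigma$ for a point $f$ of a $(\sigma/K)$-net of the unit sphere on those coordinates. By (F1) and (F2) this has probability at most
\[
2^m(3K/\sigma)^{2g}(2\sigma)^{3g}=2^m(1152/m)^g\le e^{-m}.
\]
Outside this event, write $z\in\ker G$ as $z'+z''$, where $z'$ consists of the $2g$ entries of largest modulus. Then $\sigma\|z'\|\le\|Gz'\|=\|Gz''\|\le K\|z''\|$. Hence $\|z\|\le(1+K/\sigma)\sqrt m\,\|z''\|_\infty\le m^4\|z''\|_\infty$.
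\end{proof}

For a unit vector $v\in V$, call a check $c$ \emph{active} if $\|v_{S_c}\|\ge\alpha$. By (b) and (c), more than $r-g$ checks are active. In the next two proofs we condition on the tuples $S_c$ and take probabilities over the $h_c$.

\begin{lemma}\label{lem:transverse}
The probability that {\rm(a)--(c)} hold and $V$ is not $\mu$-transverse is at most $m^{-m}$.
\end{lemma}
\begin{proof}
Let $v\in V$ be a unit vector with $\dist(v,Z)<\mu$ for some $Z\in\cZ$. A point $f$ of a $\mu$-net of the unit ball of $Z$ satisfies $\|f-v\|\le2\mu$. For each active check we get $\|f_{S_c}\|\ge\alpha/2$ and $|h_c\cdot f_{S_c}|\le m\mu$. For fixed $f$ these are independent events, each of probability at most $2m^5\mu$. Since $r-g\ge m/2+4g$, the total probability is at most
\[
3m^m(3/\mu)^{m/2}\,2^m(2m^5\mu)^{r-g}\le m^{7m}\mu^{4g}\le m^{-m}.
\]
\end{proof}

Call $c$ \emph{ambiguous} for $v$ if there is $T\in[m]^k$ with
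\[
|h_c\cdot v_T|\le\delta\qquad\text{and}\qquad\dist(v_T,\RR v_{S_c})\ge\theta.
\]
Call $c$ \emph{good} if it is active and not ambiguous. The next lemma is the heart of the proof. An ambiguous check imposes two conditions on $h_c$, while $v$ has only $m$ entries.

\begin{lemma}\label{lem:good}
The probability that {\rm(a)--(c)} hold and some unit vector $v\in V$ has fewer than $3g$ good checks is at most $m^{-m}$.
\end{lemma}
\begin{proof}
Such a $v$ has at least $j=r-4g\ge m/2+g$ checks that are both active and ambiguous. Let $c$ be one of them, with witness $T$, and let $f$ be a point of a $\delta$-net of the unit sphere of $\RR^m$ with $\|f-v\|\le\delta$. Then
\begin{equation}\label{eq:event}
\|f_{S_c}\|\ge\frac\alpha2,\quad \dist(f_T,\RR f_{S_c})\ge\frac\theta2,\quad |h_c\cdot f_{S_c}|\le m\delta,\quad |h_c\cdot f_T|\le m\delta.
\end{equation}
The last two inequalities follow from (a). For the second, the projection of $f_T$ onto $\RR f_{S_c}$ is $\lambda f_{S_c}$ with $|\lambda|\le2\sqrt k/\alpha$, and so
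\[
\|f_T-\lambda f_{S_c}\|\ge\|v_T-\lambda v_{S_c}\|-(1+|\lambda|)\sqrt k\,\delta\ge\theta/2.
\]

Fix $f$ and $T$ that satisfy the first two conditions of \eqref{eq:event}. Given $h_c\cdot f_{S_c}$, the variable $h_c\cdot f_T$ is Gaussian with standard deviation at least $\theta/2$. By (F1), the last two conditions hold with probability at most $(2m\delta/\alpha)(2m\delta/\theta)$. Summing over $T$ gives at most $4m^{k+6}\delta^2/\theta$ for each $c$, and different checks are independent. The total probability is therefore at most
\[
(3/\delta)^m\,2^m\big(4m^{k+6}\delta^2/\theta\big)^{j}\le\big(24m^{k+6}/\theta\big)^m\delta^{2g}\le m^{-m}.
\]
\end{proof}

We now describe the line finder. Its input is a unit vector $y$.
\begin{enumerate}
\item For each check $c$, compute the list
\[
L_c=\{y_T:\ T\in[m]^k,\ |h_c\cdot y_T|\le\delta/2\}
\]
and a longest vector $b_c\in L_c$. Declare $c$ \emph{clean} if $L_c$ is nonempty and all its elements are within $6\theta$ of $\RR b_c$.
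\item Form the quadratic form $D(z)=\sum_{c\text{ clean}}\dist(z_{S_c},\RR b_c)^2$.
\item For each $i\in[m]$, minimize $D$ over $\{z\in V:z_i=1\}$, if this set is nonempty. Take a minimizer with the smallest value and return its normalization $u$.
\end{enumerate}

\begin{proof}(Proposition \ref{prp:lists})
Assume that (a)--(c) hold and that neither event of Lemmas \ref{lem:transverse} and \ref{lem:good} occurs. The running time is clear. Suppose that $\Pi^{-1}y$ is within $\delta/(2m)$ of a vector of $V$, and let $v$ be the normalization of that vector. The lists do not depend on the order of the entries of $y$, so we may assume that $\|y-v\|\le\delta/m$. For all $c$ and $T$ we then have
\begin{equation}\label{eq:close}
|h_c\cdot(y_T-v_T)|\le\delta/2,\qquad\|y_T-v_T\|\le\theta.
\end{equation}

In particular $y_{S_c}\in L_c$. So every clean check has $\dist(v_{S_c},\RR b_c)\le7\theta$, and $D(v)\le49m\theta^2$. Some entry of $v$ has modulus at least $m^{-1/2}$, and the vector normalized in step 3 has norm at least $1$. Hence
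\begin{equation}\label{eq:D}
D(u)\le mD(v)\le(7m\theta)^2.
\end{equation}

Next, let $c$ be good for $v$. By \eqref{eq:close}, every $z\in L_c$ is within $2\theta$ of its projection $\bar z$ onto $\RR v_{S_c}$, and $\|b_c\|\ge\alpha/2$. Thus $\|\bar b_c\|\ge\|b_c\|/2\ge\|\bar z\|/2$, so that $\bar z=\lambda\bar b_c$ with $|\lambda|\le2$, and $\|z-\lambda b_c\|\le6\theta$. This shows that $c$ is clean. Moreover, every $z\in\RR b_c$ is within $4\theta\|z\|/\alpha$ of $\RR v_{S_c}$. Together with \eqref{eq:D}, this gives a number $\lambda_c$ with
\begin{equation}\label{eq:local}
\|u_{S_c}-\lambda_cv_{S_c}\|\le7m\theta+4\sqrt k\,\theta/\alpha\le\beta,\qquad\text{where }\beta=m^5\theta.
\end{equation}

It remains to compare the numbers $\lambda_c$. Take $3g$ good checks, order them by $\lambda_c$, and split them into a lower, a middle and an upper group of $g$ checks. By (b), the tuples of each group miss fewer than $g$ coordinates. By (c), there is then a coordinate $i$ with $|v_i|\ge\alpha$ that occurs in a lower check $c$ and in an upper check $c'$. Now \eqref{eq:local} gives $\lambda_{c'}-\lambda_c\le2\beta/\alpha$. The number attached to each middle check lies in $[\lambda_c,\lambda_{c'}]$. Consequently, on every coordinate that occurs in a middle check, $u-\lambda_cv$ has modulus at most $3\beta/\alpha$. Fewer than $g$ coordinates remain and $u-\lambda_cv\in\ker G$, so (c) yields
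\[
\|u-\lambda_cv\|\le3\beta/\alpha^2=3\tau/m\le\tau/3.
\]
\end{proof}

\begin{proof}(Theorem \ref{thm:main})
Take $n$ orthonormal vectors of $V$ as the columns of $A$. Propositions \ref{prp:reduction} and \ref{prp:lists} give a decoder with running time $m^{k+O(1)}$ and gain $8m/\delta=m^{O(k\ell)}$, where $k=O(\eps^{-1}\log(2/\eps))$ and $\ell=O(\eps^{-1})$.
\end{proof}

\section{The Lattice $\Lambda$}\label{sec:lattice}

Now let $A$ be standard Gaussian, with $t\ge m\ge2n$. Its column space $V$ has the same distribution as $\ker G$, where $G$ is a $q\times m$ standard Gaussian matrix and $q=m-n\ge m/2$. We use $G$ only in the analysis. Put $K=4\sqrt t$. By (F3), $\|G\|>K$ has probability at most $e^{-2t}\le2^{-t-2}$. With $\tau$ as in \eqref{eq:tau}, set
\[
\mu=\frac{2^{-t-2}}{6m^{m+1}(9K)^m},\qquad N=m^2,\qquad H=3m^2\,2^{N^2},\qquad\theta=\frac{\tau}{10NH},
\]
\[
s=\frac{2^{-t-2}}{2m(3H)^N(12HK^2/\theta)^m},\qquad\eta=\frac{s}{6m^{3/2}H}.
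\]
Note that $s\le\theta/4$ and $\log(1/\eta)=O(t^6)$. We shall prove:

\begin{proposition}\label{prp:lattice}
With probability at least $1-2^{-t}$, the space $V$ is $\mu$-transverse and the algorithm below is a line finder of tolerance $\eta$. Its running time is $t^{O(1)}$.
\end{proposition}

\begin{lemma}\label{lem:transverse2}
The probability that $\|G\|\le K$ and $V$ is not $\mu$-transverse is at most $2^{-t-2}$.
\end{lemma}
\begin{proof}
Suppose that a unit vector $v\in V$ has $\dist(v,Z)<\mu$, where $Z\in\cZ$ has dimension $d$. Then $1\le d\le q$. A point $f$ of a $\mu$-net of the unit sphere of $Z$ is within $3\mu$ of $v$, so $\|Gf\|\le3K\mu$. For a fixed $Z$ this has probability at most $2m(3/\mu)^{d-1}(3K\mu)^q\le2m(9K)^m\mu$. Now sum over $\cZ$.
\end{proof}

The next lemma says that a small integer matrix can map a vector of $V$ close to $V$ only by nearly rescaling it. It is a quantitative relative of the homomorphic sensing theorems in \cite{Dok,Tsa}.

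\begin{lemma}\label{lem:eigen}
Except with probability $2^{-t-2}$, the following holds if $\|G\|\le K$. For every $M\in\ZZ^{m\times m}$ of Frobenius norm $\|M\|_F\le H$ and every unit vector $v\in V$,
\[
\dist(Mv,V)\le s\quad\Longrightarrow\quad\dist(Mv,\RR v)<\theta.
\]
\end{lemma}
\begin{proof}
Suppose that the implication fails for $M$ and $v$. Let $f$ be a point of an $(s/H)$-net of the unit sphere of $\RR^m$ with $\|f-v\|\le s/H$. Then $\|Gf\|\le Ks$ and $\|GMf\|\le2Ks$. Write $Mf=\lambda f+f'$ with $f'\perp f$. Since $|\lambda|\le H$,
\[
\|f'\|\ge\|Mv-\lambda v\|-2s\ge\theta/2.
\]
For fixed $M$ and $f$, the vectors $Gf$ and $Gf'$ are independent. By (F1) and (F2), the probability of failure for a fixed $M$ is thus at most
\[
2m(3H/s)^{m-1}(Ks)^q(4Ks/\theta)^q\le2m(12HK^2/\theta)^m\,s^{2q-m+1}.
\]
The exponent of $s$ is at least $1$ because $m\ge2n$, and there are at most $(3H)^N$ matrices $M$.
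\end{proof}

We now describe the line finder. Let $Q$ be the orthogonal projection onto $V^\perp$. Given a unit vector $y$, round the entries of the $m\times N$ matrix of the linear map $M\mapsto\eta^{-1}QMy$ to integers, by bisection. This gives a linear map $L:\ZZ^{m\times m}\to\ZZ^m$ with
\begin{equation}\label{eq:round}
\|L(M)-\eta^{-1}QMy\|\le m^{3/2}\|M\|_F.
\end{equation}
Consider the lattice of rank $N$
\[
\Lambda=\{(M,L(M)):\ M\in\ZZ^{m\times m}\}\subset\ZZ^{N+m}.
\]
Its generators have bit length $t^{O(1)}$. Hence the algorithm of Lenstra, Lenstra and Lov\'asz \cite[(1.6), (1.26)]{LLL} finds in time $t^{O(1)}$ a basis $b_i=(M_i,L(M_i))$, $i\in[N]$, with
\begin{equation}\label{eq:LLL}
\|b_1\|\cdots\|b_N\|\le2^{N(N-1)/4}\det\Lambda.
\end{equation}
Among the $i$ with $\|b_i\|\le H$, choose one that maximizes $\|M_iy\|$, and return $u=M_iy/\|M_iy\|$.

\begin{proof}(Proposition \ref{prp:lattice})
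With probability at least $1-2^{-t}$, the space $V$ is $\mu$-transverse and satisfies the conclusion of Lemma \ref{lem:eigen}. Assume this, and let $y=\Pi v+w$ with $v\in V$ and $\|w\|\le\eta$. Then $1/2\le\|v\|\le2$.

As $\|Q\Pi^{-1}y\|\le\eta$, \eqref{eq:round} shows that the lattice vector $b=(\Pi^{-1},L(\Pi^{-1}))$ has norm at most $\sqrt m+1+m^2\le3m^2$. Write $b=\sum_ic_ib_i$ with $c_i\in\ZZ$. Replacing $b_i$ by $b$ in the basis multiplies the volume by $|c_i|$. So Hadamard's inequality and \eqref{eq:LLL} give $|c_i|\,\|b_i\|\le2^{N(N-1)/4}\|b\|\le H$. Whenever $c_i\ne0$, both $|c_i|$ and $\|b_i\|$ are therefore at most $H$. Since $\sum_ic_iM_iy=\Pi^{-1}y$ is a unit vector, the chosen index $i$ exists and satisfies
\[
\|M_iy\|\ge1/(NH).
\]

Put $M=M_i\Pi$, so that $\|M\|_F\le H$ and $\|M_iy-Mv\|\le H\eta$. By \eqref{eq:round},
\[
\dist(Mv,V)\le\|QM_iy\|+H\eta\le3m^{3/2}H\eta\le s\|v\|.
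\]
Lemma \ref{lem:eigen} gives $\dist(Mv,\RR v)\le2\theta$, and so $\dist(M_iy,\RR v)\le3\theta$. We conclude that $\dist(u,\RR v)\le3NH\theta\le\tau/3$.
\end{proof}

\begin{proof}(Theorem \ref{thm:generic})
Combine Propositions \ref{prp:reduction} and \ref{prp:lattice}. The gain is $4/\eta=2^{O(t^6)}$.
\end{proof}

\section{The Multipliers $\lambda_p$}

In this section we prove Theorem \ref{thm:optimal}. Implied constants may depend on $\rho$ and $\eps$, and $n$ is large. Put
\[
a=\rho/20,\qquad R=40/a^2,\qquad\beta=a^5/4,\qquad k=\lceil72/(\beta\eps)\rceil.
\]
Let $U$ be a $B\times n$ standard Gaussian matrix with rows $u_b$, where $B=C_1n$ and $C_1\ge2/a$ is a large integer that depends only on $\rho$. Put $m=kB$. We index the rows of $A$ by the \emph{positions} $p=(b,j)\in[B]\times[k]$, and we call $b=b(p)$ the \emph{block} of $p$. Row $p$ of $A$ is $\lambda_pu_{b(p)}$, where the $\lambda_p$ are independent and uniform in $[1,2]$. Finally, set
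\[
\delta=m^{-1-\eps},\qquad\Gamma=\{\zeta\in\delta\ZZ:\ 1/R\le|\zeta|\le R\}.
\]
Call a block $b$ \emph{typical} for $x$ if $a\|x\|/4\le|u_b\cdot x|\le4\|x\|/a$.

\begin{lemma}\label{lem:typical}
With probability $1-e^{-\Omega(n)}$ we have $\|U\|\le2\sqrt B$, and for every $x$ all but at most $aB$ blocks are typical. In that case $A$ has rank $n$ and $\|A\|\le4\sqrt m$.
\end{lemma}
\begin{proof}
The bound on $\|U\|$ is (F3). It implies that for a unit vector $x$ at most $aB/2$ blocks have $|u_b\cdot x|>4/a$. The slabs $\{u:|u\cdot x|<a/4\}$, with $\|x\|=1$, have Gaussian measure at most $a/4$ and form a class of Vapnik--Chervonenkis dimension $O(n)$. For such a class, the empirical frequencies in $B$ samples are uniformly within $O(\sqrt{n/B})+\xi$ of the probabilities, except with probability $e^{-2B\xi^2}$; this is \cite[Theorem 8.3.23]{Ver} combined with the bounded differences inequality. Take $\xi=a/8$ and $C_1$ large. Then each slab contains at most $aB/2$ rows.
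\end{proof}

Given $z\in\RR^B$, $\zeta\in\Gamma^B$ and a set $O$ of at most $B$ real numbers, call a position $p$ a \emph{coincidence} if $\lambda_p\zeta_{b(p)}$ is within $3\delta$ of an element of $O$, or of $\lambda_{p'}z_{b(p')}$ for some $p'\ne p$. We refer to such an element, or such a position $p'$, as a \emph{witness} of $p$.

\begin{lemma}\label{lem:coincidence}
With probability $1-e^{-\Omega(n)}$, every triple $(z,\zeta,O)$ has fewer than $\beta m$ coincidences.
\end{lemma}
\begin{proof}
Entries of $z$ and elements of $O$ of modulus greater than $3R$ yield no witnesses, so we may replace them by $0$. We then round $z$ and $O$ to $\delta\ZZ$, which raises the tolerance to $4\delta$. This leaves at most $(7R/\delta)^{3B}\le m^{9B}$ triples.

Suppose that one of them has at least $\beta m$ coincidences, and choose a witness for each. The cycles of the resulting map are disjoint and have length at least $2$. After deleting one position from each cycle, we can therefore select $d=\lceil\beta m/2\rceil$ coincidences on which the map has no cycle. There are at most $2^m(2m)^d$ choices of these positions and their witnesses. Fix such a choice and the triple. Reveal first the multipliers of the unselected positions, and then those of the selected ones, each after that of its witness. At each of the last $d$ steps, $\lambda_p$ has to fall in an already determined interval of length at most $8R\delta$. The total probability is thus at most
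\[
m^{9B}\,2^m(16Rm\delta)^d\le2^m\,m^{9B-\beta\eps m/4}\le2^m\,m^{-\beta\eps m/8}.
\]
\end{proof}

We now describe the algorithm. Let $\nu$ be a median of the moduli of the input. If $\nu=0$, return $0$. Otherwise rescale so that $\nu=1$, and proceed as follows.
\begin{enumerate}
\item For $b\in[B]$ and $\zeta\in\Gamma$, call $p=(b,j)$ a \emph{hit} if $\lambda_p\zeta$ is within $2\delta$ of an input value. Let $\zeta_b\in\Gamma$ maximize the number of hits in block $b$; from now on hits refer to $\zeta_b$. Let $J$ be the set of blocks with at least $10ak$ hits.
\item Match each hit $p$ to an input value $y_p$ nearest to $\lambda_p\zeta_{b(p)}$. For $b\in J$, let $\hat z_b$ be a median of the quotients $y_p/\lambda_p$ over the hits in $b$.
\item Minimize $\sum_{b\in J}|u_b\cdot x'-\hat z_b|$ over $x'\in\RR^n$, and return the projection $\hat x$ of a minimizer onto the ball of radius $5/a$ about the origin.
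\end{enumerate}
Step 3 is a linear program. Once the input is sorted, the other steps take $O(m|\Gamma|\log m)=O(n^{2+\eps}\log n)$ operations.

\begin{proof}(Theorem \ref{thm:optimal}(i))
Assume the conclusions of Lemmas \ref{lem:typical} and \ref{lem:coincidence}. Put $z=Ux$ and $\omega=\|w\|/\sqrt n$. At most $n$ positions have $|w_p|>\omega$, at most $n$ input values are spurious, and at most $am$ positions lie in blocks that are not typical. Since $2n\le am$, these account for less than half of the input, which has at least $20am$ values. Hence
\begin{equation}\label{eq:median}
a\|x\|/4-\omega\le\nu\le8\|x\|/a+\omega.
\end{equation}
If $\nu=0$, then $\|A(\hat x-x)\|\le16\sqrt m\,\omega/a=O(\|w\|)$. So assume that $\nu=1$. If $\omega>\delta$, then $\|\hat x-x\|\le(9+4\omega)/a\le13\omega/(a\delta)$, and therefore $\|A(\hat x-x)\|=O(n^{1+\eps}\|w\|)$.

Suppose now that $\omega\le\delta$. By \eqref{eq:median} we have $a/9\le\|x\|\le5/a$, so $a^2/36\le|z_b|\le20/a^2$ for typical $b$. At least $19am$ positions $p\in I$ have $|w_p|\le\delta$, so at least $9aB$ blocks contain $10ak$ or more of them. If such a block $b$ is typical, then a point of $\delta\ZZ$ nearest to $z_b$ lies in $\Gamma$ and makes all these positions hits. Thus $|J|\ge8aB$.

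Call a hit $p$ \emph{honest} if $p\in I$ and $y_p=\lambda_pz_{b(p)}+w_p$. Let $O$ consist of the spurious values and of the values whose noise exceeds $\delta$ in modulus, so that $|O|\le2n\le B$. Every dishonest hit is a coincidence for $(z,(\zeta_b)_b,O)$. Let $J_1\subseteq J$ be the set of blocks in which at least half of the hits are dishonest, and let $J_0=J\setminus J_1$. Then
\[
|J_1|\le\beta m/(5ak)\le a^4B/16,\qquad|J_0|\ge7aB.
\]
For $b\in J_0$, the median $\hat z_b$ lies between two honest quotients. So $|\hat z_b-z_b|$ is at most the largest $|w_p|$ in block $b$, and $\sum_{b\in J_0}|\hat z_b-z_b|\le\sqrt B\,\|w\|$.

Let $x+h$ be the minimizer in step 3. Comparing its objective value with that of $x$ gives
\[
\sum_{b\in J_0}|u_b\cdot h|-\sum_{b\in J_1}|u_b\cdot h|\le2\sum_{b\in J_0}|\hat z_b-z_b|\le2\sqrt B\,\|w\|.
\]
At least $6aB$ blocks of $J_0$ are typical for $h$, so the first sum is at least $\frac32a^2B\|h\|$. The second sum is at most $|J_1|^{1/2}\|Uh\|\le\frac12a^2B\|h\|$. Hence $\|h\|\le2\|w\|/(a^2\sqrt B)$. The projection does not increase the distance to $x$, and we obtain $\|A(\hat x-x)\|=O(\|w\|)$.

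Finally, suppose that $\|w\|\le\|Ax\|/(Cn^{1+\eps})$ with $C$ large. Then $\omega\le a\delta\|x\|/8$, and \eqref{eq:median}, read before rescaling, gives $\nu\ge a\|x\|/8$. Thus $\omega\le\delta\nu$, and we are in one of the cases with error $O(\|w\|)$.
\end{proof}

\begin{proof}(Theorem \ref{thm:optimal}(ii))
The data $y=0$ is consistent with both $v$ and $-v$ for noise of norm $\|v\|$, so every gain is at least $1$. Put $\eta=C_0(\log^2m)/n$, with $C_0$ a large absolute constant. We may assume that $\eta\le1$, since otherwise the claim follows from the previous sentence.

Let $E\subset[-1,1]$ consist of the numbers $\pm j\eta/\sqrt m$ with $0\le j\le1/\eta$, and of the numbers $\pm(1+\eta)^j/\sqrt m$ with $j\ge0$ that lie in $[-1,1]$. Then $|E|\le C_0'(\log m)/\eta$ for an absolute constant $C_0'$. If $\|v\|\le1$, rounding $v_i$ toward zero to a point of $E$ changes it by at most $\eta\max(m^{-1/2},|v_i|)$. So the rounded vector is within $\sqrt2\,\eta$ of $v$. Up to permutation there are at most $(m+1)^{|E|}$ rounded vectors, which is less than $2^n$ when $C_0$ is large.

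By comparing volumes, the unit ball of the column space of $A$ contains $2^n$ points at mutual distance at least $1/2$. Two of them have the same rounded vector $y$, up to permutation. This $y$ is an instance of \eqref{eq:model} for both points, with $\|w\|\le\sqrt2\,\eta$, and any decoder is off by at least $1/4$ for one of them. The gain is therefore at least $1/(4\sqrt2\,\eta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHSS} A. Andoni, D. Hsu, K. Shi, and X. Sun, \emph{Correspondence retrieval}, in Conference on Learning Theory, 2017.

\bibitem{BS} M. Sh. Birman and M. Z. Solomjak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Math. USSR-Sb., 2 (1967).

\bibitem{CT} E. J. Cand\`es and T. Tao, \emph{Decoding by linear programming}, IEEE Trans. Inform. Theory, 51 (2005).

\bibitem{CJL} K. Cheng, Z. Jin, X. Li, Z. Wei, and Y. Zheng, \emph{Linear insertion deletion codes in the high-noise and high-rate regimes}, in ICALP, 2023.

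\bibitem{CST} R. Con, A. Shpilka, and I. Tamo, \emph{Explicit and efficient constructions of linear codes against adversarial insertions and deletions}, IEEE Trans. Inform. Theory, 68 (2022).

\bibitem{DS} K. R. Davidson and S. J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001.

\bibitem{Dok} I. Dokmani\'c, \emph{Permutations unlabeled beyond sampling unknown}, IEEE Signal Process. Lett., 26 (2019).

\bibitem{Gal} R. G. Gallager, \emph{Low-density parity-check codes}, IRE Trans. Inform. Theory, 8 (1962).

\bibitem{HSS} D. Hsu, K. Shi, and X. Sun, \emph{Linear regression without correspondence}, in Advances in Neural Information Processing Systems, 2017.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Solving low-density subset sum problems}, J. ACM, 32 (1985).

\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, Jr., and L. Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann., 261 (1982).

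\bibitem{LLTZ} H. Liang, J. Lu, M. C. Tsakiris, and L. Zhi, \emph{A field-theoretic view of unlabeled sensing}, arXiv preprint, 2023.

\bibitem{LLTZ2} H. Liang, J. Lu, M. C. Tsakiris, and L. Zhi, \emph{Unlabeled sensing using rank-one moment matrix completion}, in ISSAC, 2024.

\bibitem{PWC} A. Pananjady, M. J. Wainwright, and T. A. Courtade, \emph{Linear regression with shuffled data: Statistical and computational limits of permutation recovery}, IEEE Trans. Inform. Theory, 64 (2018).

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math., 218 (2008).

\bibitem{SBD} M. Slawski and E. Ben-David, \emph{Linear regression with sparsely permuted data}, Electron. J. Stat., 13 (2019).

\bibitem{SCS} X. Song, H. Choi, and Y. Shi, \emph{Permuted linear model for header-free communication via symmetric polynomials}, in IEEE International Symposium on Information Theory, 2018.

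\bibitem{Tsa} M. C. Tsakiris, \emph{Determinantal conditions for homomorphic sensing}, Linear Algebra Appl., 656 (2023).

\bibitem{TPC} M. C. Tsakiris, L. Peng, A. Conca, L. Kneip, Y. Shi, and H. Choi, \emph{An algebraic-geometric approach for linear regression without correspondences}, IEEE Trans. Inform. Theory, 66 (2020).

\bibitem{UHV} J. Unnikrishnan, S. Haghighatshoar, and M. Vetterli, \emph{Unlabeled sensing with random linear measurements}, IEEE Trans. Inform. Theory, 64 (2018).

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{ZSL} H. Zhang, M. Slawski, and P. Li, \emph{The benefits of diversity: Permutation recovery in unlabeled sensing from multiple measurement vectors}, IEEE Trans. Inform. Theory, 68 (2022).

\end{thebibliography}
\end{document}
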